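\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\def\C{\mathbb C}
\def\O{\mathcal O}
\def\L{\mathcal L}
\def\m{\mathfrak m}
\def\Der{\operatorname{Der}}
\def\Hilb{\operatorname{Hilb}}
\def\lct{\operatorname{lct}}
\def\sgn{\operatorname{sgn}}

\begin{document}

\title[Logarithmic comparison for stable maps]{The logarithmic comparison theorem for the image of a stable map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the logarithmic de Rham complex of the image $X$ of a stable map germ $(\C^n,S)\to(\C^{n+1},0)$. We show that it computes the cohomology of the complement of $X$ for all such germs, of any corank, if and only if $n\le 15$. In corank one this holds for every $n$. As an application, the theorem of Castro-Jim\'enez, Narv\'aez-Macarro and Mond on discriminants of stable maps in the nice dimensions extends to the only remaining hypersurface case, where the divisor is in general not free. We also deduce that the link of the image of a stable mono-germ is a rational homology sphere when $n\le15$.
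\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a reduced hypersurface in a complex manifold $Y$, with local equation $g$. Following Saito \cite{saito}, a meromorphic form $\omega$ is logarithmic along $X$ if $g\omega$ and $g\,d\omega$ are holomorphic. One says that the \emph{logarithmic comparison theorem} (LCT) holds for $X$ if the inclusion
\[
\Omega^\bullet_Y(\log X)\longrightarrow\Omega^\bullet_Y(*X)
\]
is a quasi-isomorphism. By Grothendieck's comparison theorem, this means that logarithmic forms compute the cohomology of $Y\setminus X$, locally and globally. It is an open problem to decide for which hypersurfaces LCT holds. The main known results are the following:
\begin{enumerate}
\item[(a)] LCT holds for locally quasi-homogeneous free divisors \cite{cnm};
\item[(b)] for a weighted homogeneous isolated singularity, LCT is equivalent to the vanishing of certain graded pieces of the Jacobian algebra \cite{holland-mond}, and there are criteria for non-isolated weighted homogeneous singularities in \cite{bath-saito};
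\item[(c)] LCT holds for hyperplane arrangements \cite{bath}.
\end{enumerate}

One of the main examples of (a) is the discriminant of a stable map germ $(\C^n,S)\to(\C^p,0)$, where $S$ is finite, $n\ge p$ and $(n,p)$ are nice dimensions in the sense of Mather. There is exactly one more case in which the discriminant is a hypersurface, namely $p=n+1$. The discriminant is then the image and the nice dimensions are $n\le14$. None of (a)--(c) decides this case. Already the Whitney umbrella is not free (see \cite{mond-schulze} for the relation between images and free divisors), and the singular locus has codimension one in the image. We do not know of any general result on LCT for these hypersurfaces. In this paper we determine the exact range of dimensions in which it holds.

\begin{thm}\label{main}
LCT holds for the image of every stable map germ $(\C^n,S)\to(\C^{n+1},0)$ if and only if $n\le15$. For germs of corank at most one it holds for all $n$.
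\end{thm}

The bound comes from a numerical property of the local algebra $Q$ of the germ. When $Q$ is graded, we denote by $\sigma(Q)$ and $\rho(Q)$ the sums of the degrees of homogeneous $\C$-bases of $Q$ and of $\Der Q$, respectively. We show in Section 2 that if $n\le 15$ and $Q\ne\C$, then
\begin{equation}\label{ineq}
\rho(Q)<\sigma(Q).
\end{equation}
In Section 3 we see that $\sigma-\rho$ controls two log canonical thresholds: that of the image and that of the discriminant of the miniversal deformation of $Q$. The first one was studied by Doherty \cite{doherty}, who proved that generic projections of dimension at most five are semi log canonical. The second divisor is free, so its Bernstein--Sato polynomial has the symmetry found by Narv\'aez-Macarro \cite{narvaez}.

In Section 4 we transfer this information to the image, by means of Hilbert schemes and of the alternating resolution of Goryunov and Mond \cite{goryunov-mond}, and compute the cohomology of the complement. The positive part of Theorem \ref{main} is proved in Section 5. Finally, in Section 6 we give a stable germ with $n=16$ for which \eqref{ineq} becomes an equality and LCT fails.

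\section{The local algebras of stable germs}

We first recall some results of Mather \cite{mather4} (see also \cite{mond-nuno}). Let $\O_m$ be the ring of holomorphic germs on $(\C^m,0)$, with maximal ideal $\m$. The local algebra of a finite germ $(\C^n,0)\to(\C^{n+1},0)$ of corank $m$ has the form
\[
Q=\O_m/(\phi_0,\dots,\phi_m),\qquad \phi_j\in\m^2,
\]
where one of the $\phi_j$ may be zero. We put $\ell=\dim_\C Q$. The Jacobian matrix of $\phi$ gives an exact sequence
\begin{equation}\label{seq}
0\longrightarrow\Der Q\longrightarrow Q^m\stackrel{d\phi}{\longrightarrow}Q^{m+1}\longrightarrow N(Q)\longrightarrow0,
\end{equation}
where $N(Q)$ is the extended contact normal space. Let
\[
\nu(Q)=\dim_\C N(Q)-1=\ell-1+\dim_\C\Der Q.
\]
A stable germ with local algebra $Q$ exists if and only if $n\ge\nu(Q)$, and it is unique up to equivalence. It is a trivial unfolding of the \emph{minimal} stable germ, which has $n=\nu(Q)$ and is obtained by unfolding $\phi$ with a basis of $\m N(Q)$. We denote the target of the minimal germ by $Y_Q$ and its image by $X_Q$.

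The analytic strata of the branches of a stable multi-germ meet in general position. Hence, if $Q_1,\dots,Q_r$ are the local algebras of the branches, the target and the image are
\begin{equation}\label{product}
Y=Y_{Q_1}\times\dots\times Y_{Q_r}\times\C^s,\qquad X=\{g_1\cdots g_r=0\},
\end{equation}
where $g_i$ is the equation of $X_{Q_i}$ in $Y_{Q_i}$.

\begin{defi}
We denote by $\L$ the class formed by the fourteen algebras of Table \ref{table} and by the algebras defined by the ideals
\[
A_k=(x^{k+1}),\qquad I_{a,b}=(xy,x^a+y^b),\qquad III_{a,b}=(xy,x^a,y^b),
\]
with $k\ge0$ and $a,b\ge2$. These three families consist of all the finite dimensional local quotients of $\O_2/(xy)$.
\end{defi}

\begin{table}[ht]
\scriptsize
\setlength{\tabcolsep}{3pt}
\begin{tabular}{rllllcc}
\hline
&relations&weights&degrees of $Q$&degrees of $\Der Q$&$\nu$&$\sigma-\rho$\\
\hline
1&$x^2,\ xy^2,\ y^3$&3,2&0,2,3,4,5&0,0,1,1,2,2,3&11&5\\
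2&$x^2,\ y^3$&3,2&0,2,3,4,5,7&0,0,2,2,3,4,5&12&5\\
3&$x^2+y^3,\ xy^2,\ y^4$&3,2&0,2,3,4,5,6&0,1,1,2,2,3,3,4&13&4\\
4&$x^2+y^3,\ xy^2$&3,2&0,2,3,4,5,6,8&0,1,2,3,3,4,5,6&14&4\\
5&$x^2+y^3,\ xy^3,\ y^4$&3,2&0,2,3,4,5,6,7&0,1,2,2,3,3,4,4,5&15&3\\
6&$x^2,\ xy^2,\ y^4$&2,1&0,1,2,2,3,3&0,0,0,1,1,1,1,2,2&14&3\\
7&$x^2+y^4,\ xy^2,\ y^5$&2,1&0,1,2,2,3,3,4&0,1,1,1,1,2,2,2,3&15&2\\
8&$x^2y,\ xy^2,\ x^3+y^3$&1,1&0,1,1,2,2,2,3&0,1,1,1,1,1,1,2,2&15&1\\
9&$xy,\ xz,\ yz,\ x^2+y^2+z^2$&1,1,1&0,1,1,1,2,2&0,1,1,1,1,1,1&12&1\\
10&$y^2,\ xz,\ yz,\ x^2-z^2$&2,3,2&0,2,2,3,4,5&0,0,1,2,2,2,3,3&13&3\\
11&$x^2,\ z^2,\ yz,\ y^2-xz$&3,4,5&0,3,4,5,7,8&0,0,1,2,3,3,4,4,5&14&5\\
12&$x^2+z^3,\ y^2+z^3,\ xz,\ yz$&3,3,2&0,2,3,3,4,6,6&0,2,3,3,3,3,4,4&14&2\\
13&$x^2+z^3,\ y^2,\ xz,\ yz$&3,4,2&0,2,3,4,4,6,7&0,0,2,2,3,3,4,4,5&15&3\\
14&$x^2+z^3,\ xy,\ yz,\ y^2-xz$&6,5,4&0,4,5,6,8,10,12&0,2,4,4,5,6,6,7,8&15&3\\
\hline
\end{tabular}
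\medskip
\caption{The weights are those of $x,y,z$, in this order.}\label{table}
\end{table}

The degrees of $\Der Q$ are found by solving the linear equations $\delta(\phi_j)=0$ in each degree. For instance, in row 9 a derivation of degree $0$ is a linear vector field preserving the four quadrics, hence a multiple of the Euler field. Every map $\m/\m^2\to\m^2Q$ gives a derivation of degree $1$, and these form a space of dimension $6$.

For $\nu\le14$ the next lemma is part of Mather's determination of the nice dimensions \cite{mather6}. We need one more dimension, so we include the argument.

\begin{lem}\label{list}
If $\nu(Q)\le15$, then $Q\in\L$.
\end{lem}

\begin{proof}
The contact orbit of $\phi$ has codimension $\nu(Q)-m(m+1)$ in $\m^2\O_m^{m+1}$. Thus $m\le3$, and the case $m\le1$ is clear. We have to find the orbits of codimension at most $9$ when $m=2$ and at most $3$ when $m=3$. An irreducible invariant set whose codimension equals this bound contains at most one such orbit. So for a set of this kind it is enough to exhibit a member with $\nu=15$.

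Suppose $m=2$. If some linear combination of the $\phi_j$ has nondegenerate quadratic part, then $Q$ is a quotient of $\O_2/(xy)$. The vanishing of all the quadratic parts has codimension $9$ and gives row 8. Otherwise the quadratic parts span $\C x^2$ in suitable coordinates, which is a condition of codimension $5$. There are two cases.

If $y^3$ occurs in some $\phi_j$, we may assume that $\phi_0=x^2+y^3$ and $\phi_1,\phi_2\in\m^3$. Let $s\ge6$ be the order of the ideal $(\phi_1,\phi_2)$ in $\C\{t^2,t^3\}$. This ideal is either $t^s\C\{t\}$, with additional codimension $2(s-6)$, or principal, with additional codimension $2(s-6)+1$. In the second case a substitution $t\mapsto t+ct^2$ transforms it into $(t^s)$. We obtain rows 1--5.

If $y^3$ does not occur, we are in codimension $8$. We give $x,y$ the weights $2,1$ and consider the $3\times3$ matrix of coefficients of $x^2,xy^2,y^4$ in $\phi$. If it is invertible we get row 6. The vanishing of its determinant is an irreducible condition, of total codimension $9$, and gives row 7.

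Suppose $m=3$. The condition that the four quadratic parts are linearly dependent is irreducible of codimension $3$. It has no dense orbit, since nets of conics depend on $9$ parameters and $\dim PGL_3=8$. So the quadratic parts are independent and have an apolar pencil of conics. The orbits of pencils of codimension at most $3$ are the general one and
\[
\langle XY,X^2+Z^2\rangle,\ \ \langle XY,Y^2+2XZ\rangle,\ \ \langle XY,Z^2\rangle,\ \ \langle Z^2,Y^2+2XZ\rangle,
\]
of codimensions $1,2,2,3$. For the general pencil and the next two, the ideal generated by the four quadrics contains $\m^3$, and we get rows 9--11. For $\langle XY,Z^2\rangle$ we can assume that
\[
\phi\equiv(x^2+c_1z^3,\ y^2+c_2z^3,\ xz,\ yz)\mod\m^4 .
\]
If $c_1c_2\ne0$ the ideal contains $\m^4$ and we get row 12. The condition $c_1c_2=0$ brings the codimension to $3$ and gives row 13. The last pencil gives row 14.
\end{proof}

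It follows that $\L$ is closed under deformation: if we perturb the relations of $Q\in\L$, all the local algebras which appear are in $\L$. For the table this holds by Lemma \ref{list} and the semicontinuity of $\nu$. For the three families it holds because a node deforms only to nodes and smooth curves.

If $x_i$ has weight $w_i>0$ and $\phi_j$ is homogeneous of degree $d_j$, we grade \eqref{seq} by giving the basis vectors of $Q^m$ and $Q^{m+1}$ the degrees $-w_i$ and $-d_j$. When $\phi_j=0$ we take $d_j$ large.

\begin{lem}\label{weights}
Every $Q\in\L$ has a grading for which $N(Q)$ is concentrated in negative degrees and, if $Q\ne\C$, the inequality \eqref{ineq} holds.
\end{lem}

\begin{proof}
By \eqref{seq}, the first assertion means that
\[
\dim(\Der Q)_e=\sum_i\dim Q_{w_i+e}-\sum_j\dim Q_{d_j+e}\qquad\text{for all }e\ge0.
\]
For the fourteen algebras, this and \eqref{ineq} are read from Table \ref{table}.

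For $A_k$ the assertion on $N(Q)$ is clear. A basis of $\Der Q$ is $x^i\partial_x$, $1\le i\le k$, so $\sigma-\rho=k$.

For the other two families we give $x,y$ the weights $b,a$ and write $e_0,e_1,e_2$ for the basis of $Q^3$, where $e_0$ corresponds to $xy$. For $III_{a,b}$, the space $N(Q)$ is spanned by $e_0$, $Qe_1$ and $Qe_2$, and we have the independent derivations
\[
x^i\partial_x\ (1\le i<a),\qquad y^j\partial_y\ (1\le j<b),\qquad y^{b-1}\partial_x,\qquad x^{a-1}\partial_y.
\]
For $I_{a,b}$, let $q$ run over a monomial basis of $Q$ modulo its socle and let $E$ be the Euler field. Then $N(Q)$ is spanned by $e_0$, the $qe_1$ and $Qe_2$, and we have the independent derivations $qE$ and $y^{b-1}\partial_x+x^{a-1}\partial_y$. In both cases the sizes of the two sets differ by $\ell$, so they are bases by \eqref{seq}. The basis of $N(Q)$ has negative degrees and $\sigma-\rho=a+b$.
\end{proof}

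We also need the quotients of the algebras in $\L$. They belong to $\L$ or have length at most $6$ and embedding dimension at most $3$.

\begin{lem}\label{torus}
There are finitely many local algebras of length at most $6$ and embedding dimension at most $3$. Each of them either belongs to $\L$ or has a two dimensional torus of automorphisms.
\end{lem}

\begin{proof}
We use the classification in \cite{poonen}. In embedding dimension at most $2$, the algebras are those of the three families, rows 1, 2, 3, 6, and $\O_2/\m^3$. In embedding dimension $3$, the Macaulay inverse system is generated by the linear forms together with one quadric (possibly zero), a pencil of quadrics, or $Z^3+q(X,Y)$ with $q\in\{0,X^2,XY\}$. The general pencil is row 9. The other pencils are the four displayed in the proof of Lemma \ref{list}, $\langle X^2,Y^2\rangle$, $\langle XY,XZ\rangle$ and $\langle X^2,XY\rangle$. Apart from the general pencil, all these systems are preserved by a two dimensional torus.
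\end{proof}

\section{Log canonical thresholds}

We recall that $\lct_p(h)$ is the supremum of the $c>0$ such that $|h|^{-2c}$ is integrable near $p$. The threshold of a product of functions in separate variables is the minimum of their thresholds. If $h$ is weighted homogeneous of degree $D$ for positive weights with sum $W$, integration in weighted polar coordinates gives
\begin{equation}\label{lct}
\lct_0(h)=\min\Big\{W/D,\ \min_{p\ne0}\lct_p(h)\Big\}.
\end{equation}

\begin{prop}\label{image}
If $Q\in\L$, then the equation $g$ of $X_Q$ is weighted homogeneous for positive weights and $\lct_0(g)=1$.
\end{prop}

\begin{proof}
The case $Q=\C$ is trivial. We unfold $\phi$ with a homogeneous basis. The weights of the coordinates of $Y_Q$ are then the opposites of the degrees of $N(Q)$, so they are positive by Lemma \ref{weights}. We put $c=\sum d_j-\sum w_i$. By \eqref{seq}, the sum of these weights is
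\[
W=\ell c-\sigma-\rho.
\]

The minimal germ is generically one-to-one. So the ring of its source has a square presentation matrix over the ring of its target, with determinant $g$. This presentation computes the Koszul homology of $\phi$. That homology consists of $H_0=Q$ and $H_1$, which is the canonical module of $Q$. The degrees of $H_1$ are the numbers $c-e$, where $e$ runs over the degrees of $Q$. Therefore $g$ has degree $D=(\ell c-\sigma)-\sigma$ and
\begin{equation}\label{WD}
W-D=\sigma-\rho.
\end{equation}
Thus $W/D>1$.

At a point $p\ne0$ of $X_Q$ the Euler field does not vanish. So the germ of $X_Q$ at $p$ has the form \eqref{product} with $s\ge1$, $Q_i\in\L$ and $\nu(Q_i)<\nu(Q)$. The result follows from \eqref{lct} by induction on $\nu(Q)$.
\end{proof}

Given a finite dimensional algebra $Z$, we denote by $B_Z$ the base of its miniversal deformation. Let $\Delta$ be the discriminant of the trace form of the fibres, and $B_Z^\circ=\{\Delta\ne0\}$ the locus of reduced fibres. If $Z$ has length $k$ and is embedded in $\C^m$, the germ of $\Hilb^k(\C^m)$ at $Z$ is the product of $B_Z$ with a smooth germ. This smooth germ is the orbit of $Z$ under changes of coordinates. Its tangent space is the image of the natural map
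\[
\alpha:\Theta_{\C^m}\otimes Z\longrightarrow T_Z\Hilb^k(\C^m),
\]
which has kernel $\Der Z$ and cokernel $T^1_Z$. By openness of versality, the germ of $B_Z$ at any point is the product of a smooth germ with the miniversal bases of the local algebras of the fibre.

The proof of freeness in the next proposition follows Stapleton's description of logarithmic vector fields on the Hilbert scheme of a surface \cite{stapleton}.

\begin{prop}\label{discriminant}
If $Q\in\L$ and $Q\ne\C$, then $B_Q$ is smooth, $\Delta$ is a reduced equation of a locally quasi-homogeneous free divisor, and $\lct_0(\Delta)>1/2$.
\end{prop}

\begin{proof}
For $m\le2$, $B_Q$ is smooth and $Q$ is smoothable by \cite{fogarty}. For $m=3$, three general combinations of the relations link $Q$ to a Gorenstein algebra $Q'$. This is defined by Pfaffians \cite{buchsbaum-eisenbud}, so it is unobstructed and smoothable. By taking annihilators, deformations of $Q$ together with the linking sequence correspond to deformations of $Q'$ together with the same sequence. Forgetting the sequence is a smooth morphism on both sides, and a general link of a reduced scheme is reduced. So $Q$ is also unobstructed and smoothable.

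In particular $\dim B_Q=\dim\Der Q$, which is at least $2$ unless $Q$ is of type $A_1$. Only finitely many algebras occur as fibres over $B_Q$, and their local factors are in $\L$. Hence the general fibre over each component of $\{\Delta=0\}$ has one double point and is otherwise reduced. Near a double point the Hilbert scheme parametrises the translates of $\{x_1^2=t,\ x_i=b_ix_1\ (i\ge2)\}$. In these coordinates both $\Delta$ and $\det\alpha$ are $t$ times a unit. Since $\alpha$ is an isomorphism at reduced schemes, we conclude that $\Delta$ is reduced and equals $\det\alpha$ up to a unit.

The vector fields in the image of $\alpha$ are tangent to $\{\Delta=0\}$, because they are generated by fields induced from $\C^m$. By Saito's criterion \cite{saito}, the divisor is free.

We have $T^1_Q\subset N(Q)$, so $B_Q$ has positive weights, say with sum $W'$. The same holds for the local algebras of the nearby fibres, so the divisor is locally quasi-homogeneous. The determinant of the trace form has degree $2\sigma$. On the other hand, the degree of $\det\alpha$ is the sum of the degrees of $\ker\alpha$ minus the sum of the degrees of $\operatorname{coker}\alpha$, that is, $\rho+W'$. Hence
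\[
W'-\tfrac12\deg\Delta=\sigma-\rho>0.
\]
At any point other than the origin, the smooth factor given by openness of versality has positive dimension, since the Euler field does not vanish there. We conclude by \eqref{lct} and induction on $\dim B_Q$.
\end{proof}

\section{The cohomology of the complement}

We denote by $\sgn$ the rank one local system on $B_Z^\circ$ given by the sign of the monodromy permutation of the points of the fibre. It is the local system of $\sqrt\Delta$. We always take small conical representatives of germs.

\begin{lem}\label{clean}
Let $Z\ne\C$ be a local algebra which belongs to $\L$, or has length at most $6$ and embedding dimension at most $3$. Then $H^*(B_Z^\circ,\sgn)=0$.
\end{lem}

\begin{proof}
Suppose first that $Z\in\L$, and let $b(s)$ be the Bernstein--Sato polynomial of $\Delta$ at $0$. Its largest root is $-\lct_0(\Delta)$ \cite[Theorem 10.6]{kollar}. For a locally quasi-homogeneous free divisor we have $b(s)=\pm b(-s-2)$ \cite{narvaez}. By Proposition \ref{discriminant}, all the roots lie in the open interval $(-3/2,-1/2)$. Every eigenvalue of the monodromy on the cohomology of the Milnor fibre has the form $e^{2\pi i s}$ for a root $s$ \cite{malgrange}. So $-1$ is not an eigenvalue, and the Wang sequence gives the vanishing.

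Now let $Z\notin\L$. We use induction on $\dim\Der Z$. There are finitely many orbits near $Z$ in the Hilbert scheme, so the fibres over $B_Z\setminus\{0\}$ have larger orbits and hence fewer derivations. Let $j:B_Z^\circ\to B_Z$ be the inclusion. By induction and the K\"unneth formula, the cone of $j_!\sgn\to Rj_*\sgn$ is supported at $0$. The space $B_Z^\circ$ is smooth of pure dimension, say $d$, and it is the complement of a hypersurface. So both $j_!\sgn[d]$ and $Rj_*\sgn[d]$ are perverse. It follows that $H^i=H^i(B_Z^\circ,\sgn)$ vanishes for $i\ne d-1,d$.

By Lemma \ref{torus}, the torus $T=(S^1)^2$ acts faithfully on $Z$, and hence it acts on the miniversal deformation \cite{rim}. Suppose that a circle in $T$ fixes a point of $B_Z^\circ$. It acts trivially on the algebra of the reduced fibre. The bundle of algebras over $B_Z$ is equivariantly trivial, so the circle also acts trivially on $Z$, a contradiction. Thus the stabilisers in $B_Z^\circ$ are finite and $H_T^*(B_Z^\circ,\sgn)$ has finite dimension.

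The Borel spectral sequence has two rows, and its only differential is a map
\[
H^d\otimes\C[u_1,u_2]\longrightarrow H^{d-1}\otimes\C[u_1,u_2]
\]
whose entries are linear forms. Its kernel has finite length, so it is zero. Its cokernel then has finite length and projective dimension at most $1$, so it is zero too. By Nakayama's lemma, $H^{d-1}=H^d=0$.
\end{proof}

The next theorem is the topological part of our main result.

\begin{thm}\label{circle}
Let $f:(\C^n,0)\to(\C^{n+1},0)$, $n\ge1$, be a stable germ whose local algebra belongs to $\L$, and let $X$ be its image. Then the link of $X$ has the rational cohomology of $S^{2n-1}$, and the local complement of $X$ has the rational cohomology of $S^1$.
\end{thm}

\begin{proof}
We take a finite representative $f:M\to Y$ with $f^{-1}(0)=\{0\}$ and put $\mathcal A^k=\bigwedge^kf_*\C_M$. Exterior product with the section $1$ gives the exact sequence of \cite{goryunov-mond},
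\begin{equation}\label{alt}
0\longrightarrow\C_X\longrightarrow\mathcal A^1\longrightarrow\mathcal A^2\longrightarrow\cdots.
\end{equation}
We claim that each $\mathcal A^k$ is Verdier self-dual up to a shift.

Let $H\subset\Hilb^k(M)\times Y$ be the space of pairs $(Z,y)$ such that $Z$ is a subscheme of $f^{-1}(y)$. The projection $\pi:H\to Y$ is proper. Let $j:H^\circ\to H$ be the inclusion of the locus where $Z$ is reduced. The fibre of $H^\circ$ over $y$ is the set of subsets of $f^{-1}(y)$ with $k$ elements, so
\[
\mathcal A^k=R\pi_*j_!\sgn.
\]

The space $H$ is the zero locus of the section $(f-y)|_Z$ of the vector bundle with fibres $\O_Z^{n+1}$. Near a point $(Z,y)$, the space $\Hilb^k(M)\times Y$ is smooth over $B_Z$. The derivative of the section along the fibre is induced by
\[
(\Theta_M\otimes\O_Z)\oplus T_yY\longrightarrow\O_Z^{n+1},\qquad(\xi,v)\longmapsto df(\xi)-v.
\]
This map is surjective, because $f$ is infinitesimally stable and $f^*\m_y$ vanishes on $Z$. Therefore $H$ is smooth over $B_Z$ at $(Z,y)$.

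In particular, $H^\circ$ is smooth of pure dimension $n+1-k$. Moreover, the local factors of any such $Z$ are quotients of algebras in $\L$. So Lemma \ref{clean} and the K\"unneth formula give $j_!\sgn=Rj_*\sgn$. Since $\sgn$ is self-dual and $\pi$ is proper, the claim follows.

For $k\ge2$ the stalk of $\mathcal A^k$ at $0$ is $\bigwedge^k\C=0$. By duality its costalk is also zero, and \eqref{alt} gives
\[
H^*_{\{0\}}(X,\C)\cong H^*_{\{0\}}(M,\C).
\]
This is the assertion about the link. The assertion about the complement follows by Alexander duality in $S^{2n+1}$.
\end{proof}

\section{The logarithmic comparison theorem}

We can now prove the positive part of Theorem \ref{main}. By Lemma \ref{list}, and since the local algebras of corank at most one are the $A_k$, it is contained in the following result. The reduction to forms of weight zero is the one used in \cite{cnm,holland-mond}.

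\begin{thm}\label{positive}
Let $f:(\C^n,S)\to(\C^{n+1},0)$ be a stable germ such that the local algebras of all its branches belong to $\L$. Then LCT holds for its image.
\end{thm}

\begin{proof}
The hypothesis also holds at nearby points, so it is enough to consider the stalks at $0$. By \eqref{product} and Proposition \ref{image}, we may assume that $X=\{g_1\cdots g_r=0\}$ in $Y=\C^{n+1}$. Here the $g_i$ are polynomials in separate variables, homogeneous for positive integer weights, and the pair $(Y,X)$ is log canonical.

The local complement is homotopy equivalent to $U=Y\setminus X$. By Theorem \ref{circle} and the K\"unneth formula, $H^*(U,\C)$ is the exterior algebra on the classes of the forms $dg_i/g_i$.

Let $E$ be the Euler field. Contraction with $E$ preserves logarithmic forms and is a homotopy between $0$ and the Lie derivative $L_E$. Since $L_E$ is invertible on germs with no term of weight zero, the stalk $\Omega_Y^\bullet(\log X)_0$ is quasi-isomorphic to its subcomplex $K^\bullet$ of forms of weight zero. The coefficients of these forms are rational functions. We show that they are closed and that $K^\bullet\to H^*(U,\C)$ is injective.

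We add a variable $t$ of weight $1$ and consider the weighted projective space
\[
\overline Y=\big((Y\times\C)\setminus\{0\}\big)/\C^*,\qquad \overline X=\{t\,g_1\cdots g_r=0\}.
\]
Then $\overline Y\setminus\overline X=U$. The pair $(Y\times\C,\{t\,g_1\cdots g_r=0\})$ is log canonical. Locally, $(\overline Y,\overline X)$ is a finite quotient of a slice of this pair transverse to the orbits, and the quotient map is unramified in codimension one outside $\overline X$. So $(\overline Y,\overline X)$ is log canonical as well.

A form $\omega\in K^p$ pulls back under $(y,t)\mapsto t^{-1}\cdot y$ to $\omega-(dt/t)\wedge i_E\omega$. Hence it is logarithmic at the general point of every component of $\overline X$. We choose a log resolution of $(\overline Y,\overline X)$ which is an isomorphism over $U$. By \cite[Theorem 1.5]{gkkp}, a reflexive logarithmic form on a log canonical pair extends to such a resolution with logarithmic poles along the preimage of the non-klt locus, which here is $\overline X$. Thus $\omega$ is a global logarithmic form on a normal crossing compactification of $U$. Such forms are closed and inject into $H^p(U,\C)$ \cite[3.2.13, 3.2.14]{deligne}.

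Finally, $K^\bullet$ contains all the products of the $dg_i/g_i$, so the map is also surjective.
\end{proof}

Combining Theorem \ref{positive} with \cite{cnm} we get the following.

\begin{cor}
If $(n,p)$ are nice dimensions and $n\ge p-1$, then LCT holds for the discriminant of every stable germ $(\C^n,S)\to(\C^p,0)$.
\end{cor}

In the nice dimensions a general linear projection is locally stable \cite{mather-proj}. This gives a global application.

\begin{cor}
Let $X\subset\mathbb P^{n+1}$ be a general projection of a smooth projective variety of dimension $n\le14$. Then for all $i$,
\[
H^i(\mathbb P^{n+1}\setminus X,\C)\cong\mathbb H^i\big(\mathbb P^{n+1},\Omega^\bullet(\log X)\big).
\]
\end{cor}

\section{An example in dimension sixteen}

Let $q_1,q_2,q_3$ be general quadratic forms in three variables and
\[
Q=\O_3/I_0,\qquad I_0=(q_1,q_2,q_3)+\m^3.
\]
The ideal $I_0$ is minimally generated by the $q_i$ and one cubic, and $Q$ has Hilbert function $(1,3,3)$. A general net of conics has finite stabiliser in $PGL_3$. So $\Der Q$ is spanned by the Euler field and nine derivations of degree $1$. Hence
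\[
\nu(Q)=16,\qquad\sigma(Q)=\rho(Q)=9.
\]
The next proposition completes the proof of Theorem \ref{main}.

\begin{prop}
For every $n\ge16$, LCT fails for the image of the stable germ $(\C^n,0)\to(\C^{n+1},0)$ with local algebra $Q$.
\end{prop}

\begin{proof}
LCT holds for $X\times\C$ if and only if it holds for $X$ \cite{cnm}. So we consider the minimal germ $f:(\C^{16},0)\to(\C^{17},0)$, with image $X=\{g=0\}$. Let $dy$ be the volume form of $\C^{17}$. The logarithmic $16$-forms are the $i_\xi dy/g$ with $\xi$ tangent to $X$, and
\[
d\Big(\frac{i_\xi dy}{g}\Big)=\Big(\operatorname{div}\xi-\frac{\xi(g)}{g}\Big)\frac{dy}{g}.
\]
We denote by $\chi(\xi)$ the value at $0$ of the function in parentheses, and we claim that $\chi=0$.

By \eqref{seq}, the target has one coordinate of weight $3$, six of weight $2$, nine of weight $1$ and one, $\lambda$, of weight $0$. The computation of \eqref{WD} applies to the slices on which $\lambda$ is constant, and it gives $\chi(E)=\sigma-\rho=0$.

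Any $\xi$ tangent to $X$ lifts to a vector field $\eta$ on the normalisation $\C^{16}$ \cite{seidenberg}. Since $f$ is minimal, the natural map $T_0\C^{17}\to N(Q)$ is an isomorphism, so $\xi(0)=0$. Thus $\eta$ preserves the ideal generated by the components of $f$ and induces a derivation $\delta$ of $Q$. After subtracting a multiple of $E$, we may assume that $\delta$ has degree $1$.

The pair $(\eta,\xi)$ acts by Lie derivative on $N(Q)$, and this action corresponds, up to sign, to the linear part of $\xi$ on $T_0\C^{17}$. It preserves the $\m$-adic filtration, whose graded pieces are equivariant quotients of
\[
(\m^iQ/\m^{i+1}Q)\otimes\big(N(Q)/\m N(Q)\big).
\]
The action on the first factor is zero. The second factor is dual to $I_0/\m I_0$. There the action is that of a lift of $\delta$ to $\C^3$, which has no linear part and so acts nilpotently. Hence the linear part of $\xi$ is nilpotent. Then $\operatorname{div}\xi$ and $\xi(g)/g$ both vanish at $0$, which proves the claim.

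It follows that $dy/g$ is not exact in $\Omega^\bullet(\log X)_0$. At the nearby points of the $\lambda$-axis the local algebra is again given by a general net of conics, so the same argument applies there. Therefore the support of $\mathcal H^{17}(\Omega^\bullet(\log X))$ contains a curve.

On the other hand, at a point of a Whitney stratum of positive dimension, the local complement of $X$ has the homotopy type of a Stein manifold of dimension at most $16$. So $\mathcal H^{17}(\Omega^\bullet(*X))$ has discrete support, and the two complexes are not quasi-isomorphic.
\end{proof}

\end{document}
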